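\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\ut}{\tilde{\mathfrak u}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Inv}{\operatorname{Inv}}

\begin{document}

\title[Exact sequences and recurrences in all types]{Exact sequences and recurrences for Feigin--Stoyanovsky type and principal subspaces in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jerkovi\'c constructed exact sequences of Feigin--Stoyanovsky type subspaces for one grading of $A_\ell^{(1)}$, and deduced recurrences that determine their characters. We extend both results to every untwisted affine Lie algebra, every parabolic grading and every level. This covers all Feigin--Stoyanovsky type subspaces and all principal subspaces of standard modules. The proofs need no explicit monomial bases and no presentations.
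\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak u$ be the nilradical of a parabolic subalgebra of a simple Lie algebra $\g$, and put $\ut=\mathfrak u\otimes\mathbb C[t,t^{-1}]$. A standard module $L(\Lambda)$ of the affine algebra $\tilde\g$ contains the subspace $W(\Lambda)=U(\ut)v_\Lambda$. If $\mathfrak u$ is abelian (a \emph{minuscule grading}), this is a Feigin--Stoyanovsky type subspace. If the parabolic is a Borel subalgebra, it is a principal subspace \cite{FS}. The problem, which goes back to Capparelli, Lepowsky and Milas \cite{CLM} for $\mathfrak{sl}_2$, is to find exact sequences among these spaces and recurrences that determine their characters.

\subsection*{Previous results}
The best results known to us for minuscule gradings are the following.
\begin{itemize}
\item Jerkovi\'c \cite{J1} obtained exact sequences and a uniquely solvable system of recurrences for $A_\ell^{(1)}$ with the grading $\omega_\ell$, at every level.
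\item Trup\v cevi\'c \cite{T} obtained and solved recurrences at level one, for all minuscule gradings of $A_\ell^{(1)}$ and for $D_4^{(1)}$.
\item In October 2026, Jerkovi\'c \cite{J2} obtained a uniquely solvable system for $B_2^{(1)}$ at every level.
\end{itemize}
For principal subspaces, complete systems are known for $\mathfrak{sl}_2$ \cite{CLM}, for types $ADE$ at level one \cite{CalLM}, and for $\mathfrak{sl}_3$ with an enlarged family of modules \cite{FFJMM}. Exact sequences for special highest weights of $\mathfrak{sl}_n$ at higher level are due to Calinescu \cite{Ca} and Sadowski \cite{S}. These works rely on bases or presentations that are established case by case.

\subsection*{New results}
We remove the restrictions on the type, the grading and the level.
\begin{itemize}
\item Theorem \ref{thm:koszul} gives exact sequences of Koszul type. The main theorem of \cite{J1} is a special case.
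\item Theorem \ref{thm:bgg} gives a second finite exact sequence, starting at $W(\Lambda)$, for every dominant $\Lambda$.
\item Theorem \ref{thm:rec} gives a finite closed system of recurrences at each level, whose only normalized solution is the family of characters.
\item Corollary \ref{cor} gives a scalar linear $q$-difference equation for each principal subspace, and for each Feigin--Stoyanovsky type subspace outside type $E_7$.
\end{itemize}
To close the system we allow extremal generating vectors as well as highest weight vectors. The coefficients of the recurrences are given by a finite computation with Laurent polynomials. Our characters are graded by weight, so we do not recover the finer colour grading of \cite{J2}.

We treat $W(\Lambda)$ as a limit of Demazure modules. This geometric viewpoint goes back to \cite{FS}. The main work is to show that the far boundary of the approximating Schubert varieties does not contribute in the limit.

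\section{Statements}

Let $\g$ have roots $R$, simple roots $\alpha_1,\dots,\alpha_\ell$, fundamental weights $\omega_i$, weight lattice $P$ and coroot lattice $Q^\vee$. We identify $\mathfrak h$ with $\mathfrak h^*$ so that long roots have square length $2$. Let $\cW_0\subset\cW$ be the finite and affine Weyl groups, with length $l$ and Bruhat order $\le$, and let $w_0$ be the longest element of $\cW_0$. Let $\Phi^+$ be the set of positive roots of $\tilde\g$.

By a \emph{weight} we mean $\mu=\bar\mu+k\Lambda_0+d(\mu)\delta$ with $\bar\mu\in P$, $d(\mu)\in\Z$ and integer level $k\ge1$. Elements of $P$ have level zero. For $\zeta\in Q^\vee$, the translation $t_\zeta\in\cW$ satisfies $\overline{t_\zeta\mu}=\bar\mu+k\zeta$, and $t_\zeta\lambda=\lambda-(\lambda,\zeta)\delta$ for $\lambda\in P$. Let $\widehat P_+$ be the set of dominant weights. Each weight $\mu$ lies in $\cW\Lambda$ for a unique $\Lambda\in\widehat P_+$, and $v_\mu\in L(\Lambda)$ denotes an extremal vector of weight $\mu$.

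Fix $J\subsetneq\{1,\dots,\ell\}$, with root subsystem $R_J$, Weyl group $\cW_J$ and longest element $w_J$. Put
\[
\Gamma=R^+\setminus R_J,\qquad \Gamma^\circ=\bigcup_{i\notin J}\cW_J\alpha_i\subset\Gamma,\qquad \varpi=\sum_{i\notin J}\omega_i,\qquad \sigma=w_Jw_0 .
\]
The algebra $\ut$ has roots $\tilde\Gamma=\Gamma+\Z\delta$. Let $\Phi_J^+$ be the set of positive roots with finite part in $R_J\cup\{0\}$. Let $\n_\infty$ be the subalgebra with roots $\Phi^+_\infty=\tilde\Gamma\cup\Phi_J^+$, and define
\[
W(\mu)=U(\n_\infty)v_\mu,\qquad \chi_\mu=\ch W(\mu).
\]
Call $\mu$ \emph{$J$-dominant} if $(\mu,\beta)\ge0$ for all $\beta\in\Phi_J^+$. In that case $W(\mu)=U(\ut)v_\mu$. This holds for all dominant $\mu$, and for all $\mu$ if $J=\emptyset$. In general $W(\mu)$ is generated over $\ut$ by a finite-dimensional Demazure module of the affine Levi subalgebra.

A \emph{chamber} is a set $\cC=w\widehat P_+$ with $w\in\cW$. It is $J$-dominant if all its weights are. For $\gamma\in\Gamma$ put
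\[
n_\gamma=\max\{n: w^{-1}(\gamma+n\delta)<0\},\qquad \beta_\gamma=\gamma+n_\gamma\delta .
\]
Call $\cC$ \emph{special} if $\gamma\mapsto n_\gamma$ is the restriction of a linear function. The chamber $\sigma\widehat P_+$ is $J$-dominant and special, with $n_\gamma=0$. For a minuscule grading so is $\widehat P_+$, with $n_\gamma=-1$.

\begin{theorem}\label{thm:koszul}
Let $\cC$ be a $J$-dominant chamber. Let $\lambda_1,\dots,\lambda_r\in P$ satisfy
\[
\langle\lambda_i,\gamma^\vee\rangle\ge0,\qquad \sum_i\langle\lambda_i,\gamma^\vee\rangle\le1
\]
for all $\gamma\in\Gamma$. If $\cC$ is special, this is required only for $\gamma\in\Gamma^\circ$. Put $\lambda_I=\sum_{i\in I}\lambda_i$, and suppose that $\mu+\lambda_I\in\cC$ for all $I\subset\{1,\dots,r\}$. Then there is an exact sequence of $\n_\infty$-modules
\[
0\to K\to W(\mu)\to\bigoplus_{|I|=1}W(\mu+\lambda_I)\to\cdots\to\bigoplus_{|I|=r}W(\mu+\lambda_I)\to0 .
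\]
The maps after the inclusion of $K$ are
\[
v_{\mu+\lambda_I}\mapsto\sum_{i\notin I}(-1)^{\#\{j\in I:\,j<i\}}\,v_{\mu+\lambda_I+\lambda_i},
\]
and
\begin{align}
K&=\sum\big\{W(\eta): v_\eta\in W(\mu),\ (\eta-\mu,\lambda_i)>0\text{ for all }i\big\}\label{eq:K1}\\
 &=\bigcap_{i=1}^r\ \sum_{\gamma\in\Gamma,\ (\lambda_i,\gamma)>0}W(s_{\beta_\gamma}\mu).\label{eq:K2}
\end{align}
\end{theorem}

Here are three families of examples. Write $\Lambda=\sum k_i\Lambda_i$.
\begin{enumerate}
\item[(i)] Take type $A_\ell$ with any grading $\omega_m$, or type $C_\ell$ with $m=\ell$. Take $\mu=\Lambda$ and the weights $\omega_i-\omega_{i-1}$ with $1\le i\le m$ and $k_{i-1}>0$, where $\omega_0=0$. The terms are the spaces $W(\Lambda+\sum_{i\in I}(\Lambda_i-\Lambda_{i-1}))$. For $A_\ell$ with $m=\ell$ this is Jerkovi\'c's theorem, as we check in Section \ref{sec:koszul}.
\item[(ii)] For every minuscule grading $\omega_m$, including those of $E_6$ and $E_7$, and for $k_0>0$, taking $\lambda_1=\omega_m$ gives
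\[
0\to\sum_{\gamma\in\Gamma}W(s_{\gamma-\delta}\Lambda)\to W(\Lambda)\to W(\Lambda-\Lambda_0+\Lambda_m)\to0 .
\]
\item[(iii)] For principal subspaces of any type, let $\mu\in w_0\widehat P_+$ and $(\mu,\alpha_i)<0$. Since $s_\gamma w_0\le s_iw_0$ whenever $(\omega_i,\gamma)>0$, we get
\[
0\to W(s_i\mu)\to W(\mu)\to W(\mu+\omega_i)\to0 .
\]
\end{enumerate}

\begin{theorem}\label{thm:bgg}
For $\Lambda\in\widehat P_+$ put $C^p=\bigoplus_{y\le\sigma,\ l(y)=p}W(y\Lambda)$. There is an exact sequence of $\n_\infty$-modules
\[
0\to W(\Lambda)=C^0\to C^1\to\cdots\to C^{|\Gamma|}=W(\sigma\Lambda)\to M\to0 ,
\]
where $M=W(\sigma\Lambda+\varpi)$ if $\Lambda+w_0\varpi$ is dominant, and $M=0$ otherwise. The maps $C^p\to C^{p+1}$ are signed sums of inclusions.
\end{theorem}

We turn to recurrences. Put $q=e^{-\delta}$ and $z_i=e^{\alpha_i}$, so that $t_\zeta$ acts as the $q$-shift $z_i\mapsto q^{(\zeta,\alpha_i)}z_i$. For a real root $\beta$ let
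\[
D_\beta f=\frac{f-e^{-\beta}s_\beta f}{1-e^{-\beta}},\qquad D_i=D_{\alpha_i}.
\]
Write a weight as $\eta=s_{i_1}\cdots s_{i_p}\Lambda$ with $\Lambda$ dominant and $p$ minimal, and put $\kappa_\eta=D_{i_1}\cdots D_{i_p}e^\Lambda$. The $\kappa_\eta$ of level $k$ form a $\Z$-basis of the span $\cP_k$ of the $e^\eta$ of level $k$ (see Section \ref{sec:rec}). Define $\eta^\flat=u_p\Lambda$, where $u_0=1$ and
\[
u_j=\begin{cases}u_{j-1}s_{i_j}&\text{if }u_{j-1}\alpha_{i_j}\in\Phi^+_\infty,\\ u_{j-1}&\text{otherwise.}\end{cases}
\]
Call $\lambda\in P$ \emph{small} if $\langle\lambda,\gamma^\vee\rangle\in\{0,1\}$ for all $\gamma\in\Gamma^\circ$. For example, $\varpi$ and the $\omega_i$ with $i\notin J$ are small.

\begin{theorem}\label{thm:rec}
Fix a level $k\ge1$.

\textup{(a)} Let $\lambda$ be small, and let $(\nu,\gamma)\le0$ for all $\gamma\in\Gamma$. Expand $e^{-\lambda}\kappa_\nu=\sum_\eta c_\eta\kappa_\eta$, a finite sum with $c_\eta\in\Z$. Then
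\begin{equation}\label{eq:rec}
e^{-\lambda}\chi_\nu=\sum_\eta c_\eta\,\chi_{\eta^\flat}.
\end{equation}

\textup{(b)} For $\zeta\in Q^\vee$ orthogonal to $R_J$, and for a simple root $\beta$ of $\Phi_J^+$ with $(\mu,\beta)\ge0$,
\begin{equation}\label{eq:sym}
\chi_{\mu+\delta}=e^\delta\chi_\mu,\qquad \chi_{t_\zeta\mu}=t_\zeta\chi_\mu,\qquad \chi_{s_\beta\mu}=D_\beta\chi_\mu .
\end{equation}
These relations express every $\chi_\mu$ of level $k$ through the $\chi_\nu$ with $\nu$ in a finite set $S$ of $J$-dominant weights satisfying the hypothesis of \textup{(a)}.

\textup{(c)} The relations \eqref{eq:sym}, together with the $|S|$ equations \eqref{eq:rec} for $\lambda=\varpi$ and $\nu\in S$, have exactly one solution such that, for $\nu\in S$,
\[
e^{-\nu}\chi_\nu=1+\sum_{\alpha\in\N\Gamma\setminus\{0\}}a_{\nu,\alpha}(q)\,e^\alpha,\qquad a_{\nu,\alpha}\in\mathbb Q((q)).
\]
\end{theorem}

For principal subspaces no operator $D_\beta$ occurs in \eqref{eq:sym}, so this is a system of linear $q$-difference equations with Laurent polynomial coefficients. Part (a) is an analogue of the Chevalley formulas for semi-infinite flag manifolds \cite{KNS}, which we do not use.

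For example, let $\g=\mathfrak{sl}_2$ and $\nu=k\Lambda_0-j\omega_1$ with $0\le j<k$. Then $e^{-\omega_1}\kappa_\nu=\kappa_{\nu-\omega_1}-\kappa_{s_1(\nu-\omega_1)}$, and \eqref{eq:rec} is the Rogers--Selberg recursion.

From now on, fix a positive multiple $\xi$ of $\varpi$ lying in $Q^\vee$.

\begin{corollary}\label{cor}
Suppose that $J=\emptyset$, or that the grading is minuscule and $\g$ is not of type $E_7$. Then each $F=e^{-\mu}\chi_\mu$ satisfies a nontrivial equation $\sum_{j=0}^n p_j\,t_\xi^{\,j}F=0$ with $p_j\in\Z[q,z_1,\dots,z_\ell]$.
\end{corollary}

\section{Demazure modules}

Let $\n$ be the subalgebra with roots $\Phi^+$, and let $V(\mu)=U(\n)v_\mu$. For $\eta,\mu$ in one $\cW$-orbit, write $\eta\le\mu$ if $v_\eta\in V(\mu)$. This is the Bruhat order on the orbit. A positive real root $\beta$ is a \emph{cover} of $w\in\cW$ if $l(s_\beta w)=l(w)-1$. We use the following standard results.

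\medskip
\noindent\textbf{(F1)} \cite[Proposition 11.4]{Kac}. Every weight $\zeta$ of $L(\Lambda)$ satisfies $(\zeta,\zeta)\le(\Lambda,\Lambda)$.

Hence $\tilde\g_\beta v_\mu=0$ if $(\mu,\beta)\ge0$. If $\beta$ is real and $m=-\langle\mu,\beta^\vee\rangle>0$, then $\tilde\g_\beta^{\,m}v_\mu=\mathbb Cv_{s_\beta\mu}$. By the PBW theorem, for any subalgebra $\mathfrak m$ that is a sum of root spaces,
\begin{equation}\label{eq:pbw}
U(\mathfrak m)v_\mu=U\Big(\bigoplus_{(\mu,\beta)<0}\mathfrak m_\beta\Big)v_\mu .
\end{equation}

\noindent\textbf{(F2)} \cite[\S\S8.1, 8.2, 11.1]{Ku}. Let $\mu=w\Lambda$ with $\Lambda$ dominant. Then $\ch V(\mu)=\kappa_\mu=D_we^\Lambda$, where $D_w$ is the product of the $D_i$ along a reduced word. The Schubert variety $X_w$ in the affine flag variety is normal. We have $H^0(X_w,\mathcal L_\Lambda)=V(\mu)^*$, compatibly with restriction to Schubert subvarieties. By Chevalley's formula, the $\n$-invariant section $p_\mu$ dual to $v_\mu$ has divisor $-\sum_\beta\langle\mu,\beta^\vee\rangle X_{s_\beta w}$, summed over the covers of $w$.

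\medskip
\noindent\textbf{(F3)} \cite{L1,L2}. The module $L(\Lambda)$ has a weight basis indexed by Lakshmibai--Seshadri paths. A path consists of weights $\eta_1>\dots>\eta_p$ in $\cW\Lambda$ and positive rationals $a_1,\dots,a_p$ with sum $1$, subject to integrality conditions. Its weight is $\sum a_i\eta_i$, and $\eta_1$ is its \emph{direction}. The space $V(\mu)$ is spanned by the basis vectors of direction $\le\mu$. We need only one of the integrality conditions: if $p>1$, then $a_1\langle\eta_1,\beta^\vee\rangle$ is a negative integer for some positive real root $\beta$.

\medskip
Let $\bar D_u$ be the product of the operators $D_i-1$ along a reduced word of $u$. Then $D_w=\sum_{u\le w}\bar D_u$. If $u$ is not shortest in its coset modulo the stabilizer of $\Lambda$, then $\bar D_ue^\Lambda=0$. Otherwise, by (F2) and (F3), $\bar D_ue^\Lambda$ is the character of the span of the basis vectors of direction $u\Lambda$.

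\begin{lemma}\label{lem:quot}
Let $\mu,\nu\in w\widehat P_+$, and suppose that $\langle\nu-\mu,\beta^\vee\rangle\in\{0,1\}$ for every cover $\beta$ of $w$. Then $v_\mu\mapsto v_\nu$ defines a surjection of $\n$-modules $V(\mu)\to V(\nu)$. Its kernel is the sum of the $V(s_\beta\mu)$ over the covers with $\langle\nu-\mu,\beta^\vee\rangle=1$.
\end{lemma}

\begin{proof}
By (F2), the divisor $Z$ of $p_\mu/p_\nu$ is the reduced union of the $X_{s_\beta w}$ over these covers. Since $X_w$ is normal, multiplication by $p_\mu/p_\nu$ identifies $V(\nu)^*$ with the space of sections in $V(\mu)^*$ that vanish on $Z$. This space is the annihilator of $\sum V(s_\beta\mu)$. The identification is $\n$-linear, is homogeneous for the weight grading, and sends $p_\nu$ to $p_\mu$. Now dualize.
\end{proof}

\section{Approximating $W(\mu)$}

Put $\deg\mu=(\bar\mu,\xi)$. This integer is positive on $\Gamma$ and zero on $R_J$. For $N\ge0$ put $\tau=\tau_N=t_{-N\xi}$. The positive system $\Phi_N^+=\tau^{-1}\Phi^+$ consists of $\Phi_J^+$ and the roots
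\[
\gamma+n\delta\quad(n\ge-N\deg\gamma),\qquad -\gamma+n\delta\quad(n>N\deg\gamma),\qquad \gamma\in\Gamma .
\]
Let $\n_N$ be the corresponding subalgebra, and put $W_N(\mu)=U(\n_N)v_\mu$. A lift of $\tau$ to $L(\Lambda)$ carries $W_N(\mu)$ onto $V(\tau\mu)$.

Every element of $U(\n_\infty)$ lies in $U(\n_N)$ for large $N$. If $(\bar\mu,\gamma)\le Nk\deg\gamma$ for all $\gamma\in\Gamma$, then the roots $-\gamma+n\delta$ in $\Phi_N^+$ pair positively with $\mu$. For such $N$, \eqref{eq:pbw} gives
\begin{equation}\label{eq:union}
W_N(\mu)\subset W_{N+1}(\mu)\subset\cdots,\qquad W(\mu)=\bigcup_{N'\ge N}W_{N'}(\mu).
\end{equation}

The next lemma uses a criterion related to Dyer's description of covers as the extreme rays of the cone of inversions \cite{Dy}.

\begin{lemma}\label{lem:covers}
Let $\cC=w\widehat P_+$ be $J$-dominant, and suppose that $-N\deg\gamma\le n_\gamma$ for all $\gamma\in\Gamma$. If $\tau\beta$ is a cover of $\tau w$, then $\bar\beta\in\Gamma$. If $\cC$ is special, then $\bar\beta\in\Gamma^\circ$. Moreover, $\Gamma$ lies in the convex cone spanned by $\Gamma^\circ$.
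\end{lemma}

\begin{proof}
Let $\Inv(x)=\{\alpha>0:x^{-1}\alpha<0\}$, and let $\beta\in\Inv(x)$. Put $A=\Inv(s_\beta)$. Since $s_\beta$ permutes $\Phi^+\setminus A$,
\[
l(x)-l(s_\beta x)=|A\cap\Inv(x)|-|A\setminus\Inv(x)| .
\]
The involution $\alpha\mapsto-s_\beta\alpha$ of $A$ fixes only $\beta$. The sum of each pair is a positive multiple of $\beta$, so each pair meets $\Inv(x)$. Thus $\beta$ fails to be a cover of $x$ exactly when
\begin{equation}\label{eq:pair}
\alpha,\,-s_\beta\alpha\in\Inv(x)\quad\text{for some }\alpha\ne\beta .
\end{equation}

We have $\Inv(\sigma)=\Gamma$. If $\gamma$ is a cover of $\sigma$, then $l(s_\gamma w_J)=l(w_J)+1$. Deleting one letter $s_i$ from a reduced word of $s_\gamma w_J$ then gives a reduced word of $w_J$. Hence $s_\gamma=ys_iy^{-1}$ with $y\in\cW_J$, and so $\gamma\in\Gamma^\circ$.

Therefore each $\gamma\in\Gamma\setminus\Gamma^\circ$ admits $\alpha\neq\gamma$ with $\alpha,-s_\gamma\alpha\in\Gamma$. Such a $\gamma$ does not span an extreme ray of the pointed cone spanned by $\Gamma$. This proves the last assertion.

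The assumptions on $\cC$ and $N$ give
\[
\tau^{-1}\Inv(\tau w)=\{\gamma+n\delta:\gamma\in\Gamma,\ -N\deg\gamma\le n\le n_\gamma\},
\]
which proves the first assertion. Now let $\cC$ be special, and let $\beta=\gamma+n\delta$ lie in this set with $\gamma\notin\Gamma^\circ$. If $n$ is strictly between its bounds, the pair $\beta\pm\delta$ gives \eqref{eq:pair} after applying $\tau$. Otherwise $n=f(\gamma)$, where the linear function $f$ is one of the two bounds. Then the pair $\alpha+f(\alpha)\delta$ and $-s_\gamma\alpha+f(-s_\gamma\alpha)\delta$ does so. In both cases $\tau\beta$ is not a cover.
\end{proof}

Transport the basis of (F3) by $\tau^{-1}$. We get a weight basis $\mathbb B_N$ of $L(\Lambda)$, in which each $b$ has a direction $\iota(b)\in\cW\Lambda$. The space $W_N(\mu)$ is spanned by the $b$ with $v_{\iota(b)}\in W_N(\mu)$.

\begin{lemma}\label{lem:far}
Fix $\Lambda$ and a weight $\zeta$. There is a constant $C$ such that $|\overline{\iota(b)}|\le C\sqrt N$ for all $N\ge1$ and all $b\in\mathbb B_N$ of weight $\zeta$.
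\end{lemma}

\begin{proof}
By (F3), $\zeta=\sum a_i\eta_i$ with $\eta_i\in\cW\Lambda$ and $\eta_1=\iota(b)$. Since $|\bar\eta_i|^2+2k\,d(\eta_i)=(\Lambda,\Lambda)$,
\[
a_1|\bar\eta_1|^2\le\sum a_i|\bar\eta_i|^2=(\Lambda,\Lambda)-2k\,d(\zeta)=:E .
\]
Either $a_1=1$, or $a_1\langle\tau\eta_1,\beta^\vee\rangle$ is a negative integer for some real root $\beta=\alpha+n\delta$ with $n\ge0$. In the second case
\[
1/a_1\le-\langle\tau\eta_1,\beta^\vee\rangle\le-\langle\bar\eta_1-Nk\xi,\alpha^\vee\rangle .
\]
In both cases $|\bar\eta_1|^2\le cE(|\bar\eta_1|+N)$ for a constant $c$, and the lemma follows.
\end{proof}

A \emph{chain} from $\mu$ to $\eta$ is a sequence $\mu=\eta_0,\eta_1,\dots,\eta_p=\eta$ with $\eta_j=s_{\beta_j}\eta_{j-1}$, where $\beta_j\in\Phi_\infty^+$ is real and $(\eta_{j-1},\beta_j)<0$. By (F1), $v_{\eta_j}$ is obtained from $v_{\eta_{j-1}}$ by applying a power of a root vector for $\beta_j$.

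\begin{lemma}\label{lem:chain}
Let $\cC$ be a $J$-dominant chamber, let $\mu\in\cC$, and let $v_\eta\in W(\mu)$.
\begin{enumerate}
\item[(a)] There is a chain from $\mu$ to $\eta$ with all roots in $\tilde\Gamma$.
\item[(b)] Let $\lambda\in P$ be nonnegative on $\Gamma$, with $\mu+\lambda\in\cC$ and $(\eta-\mu,\lambda)>0$. Then there is a chain from $\mu$ to $\eta$ whose first root is $\beta_\gamma$ for some $\gamma\in\Gamma$ with $(\lambda,\gamma)>0$.
\item[(c)] There is $\varepsilon>0$, independent of $\eta$ and $N$, such that if $1+|\bar\eta|\le\varepsilon N$, then every chain from $\mu$ to $\eta$ has all its roots in $\Phi_N^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $N$ with $v_\eta\in W_N(\mu)\subset W(\mu)$, and let $\Pi$ be the weight polytope of $W_N(\mu)$. (Such polytopes are studied in \cite{BJK}.) By (F3), $\Pi$ is the convex hull of the extremal weights of $W_N(\mu)$. These lie on a paraboloid, so each of them is a vertex.

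Every edge $E$ of $\Pi$ is parallel to a real root, by the following argument of Gelfand and Serganova \cite{GS}. The Schubert variety $X\subset\mathbb P(W_N(\mu))$ is irreducible, so it has a point $[p]$ with nonzero components at all vertices of $\Pi$. Let $p_E$ be the sum of the components of $p$ with weights in $E$. Then $[p_E]$ is a limit of $[p]$ under a one-parameter subgroup of the torus, so it lies in $X$. Its stabilizer in the Cartan subalgebra is the annihilator of the direction of $E$. It also lies in a Schubert cell, which is equivariantly isomorphic to a sum of real root spaces. So this stabilizer is the kernel of a real root.

If $\eta\ne\mu$, then $\deg\eta>\deg\mu$, so some edge joins $\eta$ to a vertex $\eta'$ of smaller degree. Then $\eta-\eta'$ is a positive multiple of some $\beta\in\tilde\Gamma$. Since $\eta$ and $\eta'$ have equal norms, $\eta=s_\beta\eta'$ and $(\eta',\beta)<0$. Conclude by induction on $\deg\eta$.

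(b) Take a chain as in (a), and let $j$ be the first index with $(\lambda,\beta_j)\ne0$. Then $(\lambda,\beta_j)>0$. We show that if $j>1$, the chain can be changed so that the same holds with $j-1$ in place of $j$.

The finite parts of $\beta_{j-1}$ and $\beta_j$ are linearly independent. So the roots in the plane they span form a finite root system $\Psi$ of rank two, with positive system $\Psi^+=\Psi\cap\Phi_\infty^+$. Write $\eta_{j-2}=x\eta^+$, where $\eta^+$ is $\Psi^+$-dominant and $x$ is shortest in the dihedral group of $\Psi$. The inversions of $x$ are the $\beta\in\Psi^+$ with $(\eta_{j-2},\beta)<0$.

The element $x'=s_{\beta_j}s_{\beta_{j-1}}x$ is shorter than $x$ by at least two. So $x$ has two extreme inversions $\beta',\beta''$. They are the covers of $x$, and $x'$ lies below both $s_{\beta'}x$ and $s_{\beta''}x$ in the dihedral Bruhat order. By \eqref{eq:pbw}, $\eta_j-\eta_{j-2}$ is a nonnegative combination of $\beta'$ and $\beta''$. It pairs positively with $\lambda$, so we may assume that $(\lambda,\beta')>0$. Go from $\eta_{j-2}$ to $s_{\beta'}\eta_{j-2}$. Then follow a Bruhat chain from $s_{\beta'}x$ down to $x'$, omitting steps that fix the weight. This is the required change.

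We may thus assume that $(\lambda,\beta_1)>0$. As $\mu\in\cC$ is $J$-dominant, $\beta_1=\gamma+n\delta$ with $\gamma\in\Gamma$ and $n\le n_\gamma$. Also $(\mu,\beta_\gamma)<(\mu+\lambda,\beta_\gamma)\le0$. Consider the orbit of $\mu$ under the group generated by the $s_{\gamma+m\delta}$, $m\in\Z$. Its finite parts form a discrete subset of the line $\bar\mu+\mathbb R\gamma$, and consecutive points are exchanged by a reflection. The point $s_{\beta_1}\mu$ is at least as far in the direction $\gamma$ as $s_{\beta_\gamma}\mu$. So there is a chain from $s_{\beta_\gamma}\mu$ to $s_{\beta_1}\mu$, which proves (b).

(c) Each member of a chain is a weight of $W(\mu)$, so $\bar\eta_j-\bar\mu\in\N\Gamma$. Also $\deg\eta_j\le\deg\eta$. Hence $|\bar\eta_j|\le C(1+|\bar\eta|)$, with $C$ depending only on $\mu$. If $\beta_j=\gamma+n\delta\in\tilde\Gamma$, then $(\eta_j,\beta_j)>0$ gives $nk>-(\bar\eta_j,\gamma)$. For small $\varepsilon$ this implies $n\ge-N$.
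\end{proof}

\section{Proof of Theorem \ref{thm:koszul}}\label{sec:koszul}

Let $N$ satisfy the hypothesis of Lemma \ref{lem:covers}. Then \eqref{eq:union} applies to all weights in $\cC$. By Lemma \ref{lem:covers}, we may apply Lemma \ref{lem:quot} to $\tau\mu$ and $\tau(\mu+\lambda_I)$. We get an $\n_N$-linear surjection $W_N(\mu)\to W_N(\mu+\lambda_I)$ sending $v_\mu$ to $v_{\mu+\lambda_I}$.

By \eqref{eq:pbw}, $W_N(\mu)=U(\ut\cap\n_N)v_\mu$, so these maps are compatible as $N$ grows. They define an $\n_\infty$-linear surjection $W(\mu)\to W(\mu+\lambda_I)$. Its kernel $K_I$ satisfies
\begin{equation}\label{eq:KN}
K_I\cap W_N(\mu)=\sum\big\{W_N(s_\beta\mu):\tau\beta\text{ a cover of }\tau w,\ \langle\lambda_I,\beta^\vee\rangle=1\big\}.
\end{equation}
In particular $K_I=\sum_{i\in I}K_i$, where $K_i=K_{\{i\}}$. The sequence of the theorem therefore has terms $W(\mu)/K_I$ and signed projections as maps.

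Fix a weight $\zeta$, and take $N$ so large that $W(\mu)_\zeta\subset W_N(\mu)$. By \eqref{eq:KN}, $(K_i)_\zeta$ is spanned by the $b\in\mathbb B_N$ of weight $\zeta$ with $v_{\iota(b)}\in K_i\cap W_N(\mu)$. So in weight $\zeta$ the complex splits into summands indexed by the basis vectors $b$ of $W(\mu)_\zeta$. The summand of $b$ is the augmented cochain complex of the simplex with vertex set $\{i:b\notin K_i\}$. It is exact unless this set is empty. Hence the sequence is exact with $K=\bigcap_iK_i$.

If $b\in K$, then $v_{\iota(b)}\in K$. For large $N$, Lemma \ref{lem:far} shows that \eqref{eq:union} applies to $\iota(b)$. Hence $b\in W_N(\iota(b))\subset W(\iota(b))\subset K$. So $K$ is the sum of the spaces $W(\eta)$ with $v_\eta\in K$. The same holds for each $K_i$.

By Lemma \ref{lem:covers}, $\lambda_i$ is nonnegative on all of $\Gamma$. We claim that, for $v_\eta\in W(\mu)$,
\begin{equation}\label{eq:crit}
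v_\eta\in K_i\iff(\eta-\mu,\lambda_i)>0 .
\end{equation}
If the pairing is positive, then $\eta+\lambda_i$ has larger norm than $\mu+\lambda_i$, so $v_\eta$ maps to zero by (F1). Otherwise all roots in the chain of Lemma \ref{lem:chain}(a) are orthogonal to $\lambda_i$. The monomial in root vectors that carries $v_\mu$ to $v_\eta$ then carries $v_{\mu+\lambda_i}$ to a nonzero multiple of $v_{\eta+\lambda_i}$. This proves \eqref{eq:crit}, and hence \eqref{eq:K1}.

Finally, let $(\lambda_i,\gamma)>0$. Then $(\mu,\beta_\gamma)<0$, so $W(s_{\beta_\gamma}\mu)\subset K_i$ by \eqref{eq:crit}. By Lemma \ref{lem:chain}(b), every $v_\eta\in K_i$ lies in one of these spaces. This proves \eqref{eq:K2}. \qed

\subsection*{Jerkovi\'c's theorem as a special case}
Take $\g=\mathfrak{sl}_{\ell+1}$, $J=\{1,\dots,\ell-1\}$ and example (i). All terms and maps after $K$ are those of \cite{J1}, so it remains to identify $K$.

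Write $\bar\Lambda=(c_1,\dots,c_{\ell+1})\in\Z^{\ell+1}$ and $c_0=c_{\ell+1}+k$, so that $k_i=c_i-c_{i+1}$. The group $\cW$ acts on finite parts by permutations and by translations in $kQ^\vee$. In this paragraph and the next, subscripts denote coordinates. For $\mu,\eta\in\cW\Lambda$ with $\mu$ $J$-dominant, we claim that
\[
v_\eta\in W(\mu)\iff\eta_i\ge\mu_i\text{ for all }i\le\ell .
\]
Necessity is clear. Conversely, let $\eta\ne\mu$ satisfy the inequalities, and put $a=\eta_{\ell+1}$. Then $a<\mu_{\ell+1}$. The function $x\mapsto\sum_i\lceil(x_i-a)/k\rceil$ is constant on the orbit, and its last term is larger at $\mu$ than at $\eta$. So for some $i\le\ell$ there is an integer $a'\equiv a\pmod k$ with $\mu_i\le a'<\eta_i$. Lowering $\eta_i$ to $a'$ and raising $\eta_{\ell+1}$ by the same amount is a reflection in a root of $\tilde\Gamma$. The claim follows by induction on $\deg\eta$.

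No coordinate of a weight in $\cW\Lambda$ lies strictly between $c_i$ and $c_{i-1}$. So the conditions in \eqref{eq:K1} say that $\eta_i\ge c_{i-1}$ for all $i\le\ell$. Hence $K=W(\mu')$, where $\bar\mu'=(c_0,\dots,c_{\ell-1},c_\ell-k)$. The weight $\bar\mu'-k\omega_\ell$ is the finite part of $\Lambda'=k_\ell\Lambda_0+k_0\Lambda_1+\dots+k_{\ell-1}\Lambda_\ell$. So $K$ is the image of $W(\Lambda')$ under the simple current operator, as in \cite{J1}.

\section{Proof of Theorem \ref{thm:bgg}}

For $u\in\cW$, the set $\{x^{-1}u:x\le\tau\}$ has a least element $m(u)$. This form of Deodhar's lemma follows by induction along a reduced word of $\tau$: if a set $A$ has least element $a$, then $A\cup s_iA$ has least element $\min(a,s_ia)$, by the lifting property.

Since $\tau R^+\subset\Phi^+$, we have $l(\tau y)=l(\tau)+l(y)$ for $y\in\cW_0$. The subword property then gives
\begin{equation}\label{eq:m}
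u\le\tau y\iff m(u)\le y\qquad(y\in\cW_0).
\end{equation}

Choose Bernstein--Gelfand--Gelfand signs on the covering relations of $[1,\sigma]$, so that the product over each interval of length two is $-1$. For $y<\sigma$, the resulting complex with basis $[y,\sigma]$ is exact \cite[\S2.7]{BB}.

Use these signs to form the complex with terms $\bigoplus_{y\le\sigma,\,l(y)=p}W_N(y\Lambda)$. Let $b\in\mathbb B_N$ have direction $\tau^{-1}u\Lambda$, with $u$ shortest. By \eqref{eq:m}, $b\in W_N(y\Lambda)$ if and only if $m(u)\le y$. So the complex is a direct sum of complexes of intervals $[m(u),\sigma]$. It is therefore exact except at the last term.

By \eqref{eq:union}, the same is true of $C^\bullet$. The final cokernel is
\[
W(\sigma\Lambda)\Big/\sum_{y<\sigma}W(y\Lambda)=W(\sigma\Lambda)\Big/\sum_{\gamma\in\Gamma}W(s_\gamma\sigma\Lambda).
\]
Note that $\sigma^{-1}\varpi=w_0\varpi$. If $\Lambda+w_0\varpi$ is dominant, Theorem \ref{thm:koszul} with $\cC=\sigma\widehat P_+$ and $\lambda_1=\varpi$ identifies the cokernel with $W(\sigma\Lambda+\varpi)$. Otherwise $s_j\Lambda=\Lambda$ for some $\alpha_j=-w_0\alpha_i$ with $i\notin J$. Then $\sigma s_j<\sigma$, so the cokernel is zero. \qed

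\section{Proof of Theorem \ref{thm:rec} and Corollary \ref{cor}}\label{sec:rec}

The polynomial $\kappa_\eta-e^\eta$ is supported on the weights $\zeta\neq\eta$ in $\eta+\N\Phi^+$ with $(\zeta,\zeta)\le(\eta,\eta)$. There are finitely many such weights, because $d(\zeta)\ge d(\eta)$ and $(\zeta,\zeta)=|\bar\zeta|^2+2k\,d(\zeta)$. By triangularity, the $\kappa_\eta$ form a $\Z$-basis of $\cP_k$, and expansions in this basis are found by finitely many subtractions.

\subsection*{The limit operator}
We have $D_xD_i=D_{xs_i}$ if $x\alpha_i>0$, and $D_xD_i=D_x$ otherwise. For large $N$, a given root lies in $\Phi_N^+$ if and only if it lies in $\Phi^+_\infty$. Hence $\tau^{-1}D_\tau\kappa_\eta=\ch W_N(\eta^\flat)$ for large $N$. So the coefficientwise limit
\[
\cD f=\lim_{N\to\infty}\tau^{-1}D_\tau f
\]
exists for every $f\in\cP_k$, and $\cD\kappa_\eta=\chi_{\eta^\flat}$.

\begin{lemma}\label{lem:key}
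If $\lambda$ is small and $g\in D_\sigma\cP_k$, then $\cD(e^{-\lambda}g)=e^{-\lambda}\cD g$.
\end{lemma}

\begin{proof}
\emph{Step 1: an operator identity.} Let $\Lambda$ be a regular dominant weight, of any level, such that $\Lambda+\sigma^{-1}\lambda$ is dominant. Put $\mu=\sigma\Lambda$, and let $K$ be the kernel of $W(\mu)\to W(\mu+\lambda)$. For the chamber $\sigma\widehat P_+$, Lemma \ref{lem:covers} and \eqref{eq:KN} hold for all $N\ge0$.

Let $Y_N$ be the set of $u\le\tau\sigma$ that lie below none of the elements $\tau s_\beta\sigma$, where $\tau\beta$ is a cover of $\tau\sigma$ and $\langle\lambda,\beta^\vee\rangle=1$. This set does not depend on $\Lambda$. For $u\le\tau\sigma$, \eqref{eq:KN} shows that
\begin{equation}\label{eq:Y}
u\notin Y_N\iff v_{\tau^{-1}u\Lambda}\in K .
\end{equation}
Computing the character of $W_N(\mu)/(K\cap W_N(\mu))\cong W_N(\mu+\lambda)$ in two ways shows that the two sides of
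\begin{equation}\label{eq:op}
e^{-\lambda}\,\tau^{-1}D_\tau D_\sigma\,e^{\sigma^{-1}\lambda}=\tau^{-1}\sum_{u\in Y_N}\bar D_u
\end{equation}
agree on $e^\Lambda$. Both sides are finite combinations of elements of $\cW$ with rational function coefficients. The allowed $\Lambda$ contain a translate of the dominant cone. By linear independence of the characters $\Lambda\mapsto e^{x\Lambda}$, $x\in\cW$, \eqref{eq:op} is an identity of operators.

By \eqref{eq:m}, $D_\tau D_y=\sum_{m(u)\le y}\bar D_u$ for $y\in\cW_0$. M\"obius inversion gives $D_\tau\bar D_y=\sum_{m(u)=y}\bar D_u$. Write $g=D_\sigma(e^{\sigma^{-1}\lambda}f)$ with $f\in\cP_k$. Using \eqref{eq:op} for $0$ and for $N$, we get
\begin{equation}\label{eq:diff}
\tau^{-1}D_\tau(e^{-\lambda}g)-e^{-\lambda}\tau^{-1}D_\tau g=\sum_{m(u)\in Y_0}\tau^{-1}\bar D_uf-\sum_{u\in Y_N}\tau^{-1}\bar D_uf .
\end{equation}
In both sums $u\le\tau\sigma$.

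\emph{Step 2: the near terms cancel.} Fix one $\Lambda$ as above, and take $\varepsilon$ from Lemma \ref{lem:chain}(c). For $u\le\tau\sigma$ put $\eta=\tau^{-1}u\Lambda$. Call $u$ \emph{near} if $1+|\bar\eta|\le\varepsilon N$, and \emph{far} otherwise. We claim that a near $u$ lies in $Y_N$ if and only if $m(u)\in Y_0$.

Suppose that $m(u)\notin Y_0$. By \eqref{eq:Y} for $0$ and for $N$, we get $\tau m(u)\notin Y_N$. Since $u\le\tau m(u)$, also $u\notin Y_N$.

Conversely, suppose that $u\notin Y_N$. By \eqref{eq:Y} and \eqref{eq:crit}, $(\eta-\mu,\lambda)>0$. By Lemma \ref{lem:chain}(b) and (c), $v_\eta\in W_N(s_\gamma\mu)$ for some $\gamma\in\Gamma$ with $(\lambda,\gamma)>0$. Thus $u\le\tau s_\gamma\sigma$, and so $m(u)\le s_\gamma\sigma$. But $s_\gamma\sigma\notin Y_0$ by \eqref{eq:crit} and \eqref{eq:Y}. Hence $m(u)\notin Y_0$.

\emph{Step 3: the far terms vanish in the limit.} By linearity we may take $f=D_ye^{\Lambda'}$ with $\Lambda'$ dominant of level $k$. We have $\bar D_xD_i=\bar D_x+\bar D_{xs_i}$ if $xs_i>x$, and $\bar D_xD_i=0$ otherwise. So $\bar D_uf$ is a combination of the $\bar D_{uy'}e^{\Lambda'}$ with $y'\le y$.

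The group $\cW$ acts by isometries on the points $\bar\nu/\operatorname{level}(\nu)$. Hence, uniformly for far $u$ and $y'\le y$, the finite part of $\tau^{-1}uy'\Lambda'$ has length at least $cN-c'$, where $c>0$. Fix a weight $\zeta$. By Lemma \ref{lem:far}, once $N$ is large, $e^\zeta$ occurs in none of these $\tau^{-1}\bar D_{uy'}e^{\Lambda'}$. So \eqref{eq:diff} tends to zero.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:rec}(a)}
The positive roots that pair negatively with $\nu$ all lie in $\Phi^+_\infty$. So no letter is skipped in the definition of $\nu^\flat$, and $\nu^\flat=\nu$.

Choose $y\in\cW$ whose closed real chamber contains $\nu-s\xi$ for all small $s>0$. Then $\Inv(y)\supset\Gamma=\Inv(\sigma)$, so $y=\sigma y'$ with lengths adding. Hence $\kappa_\nu\in D_\sigma\cP_k$. Now apply $\cD$ to the expansion of $e^{-\lambda}\kappa_\nu$, and use Lemma \ref{lem:key}. \qed

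\subsection*{Proof of Theorem \ref{thm:rec}(b)}
The first relation is clear. The second holds because $t_\zeta$ preserves $\Phi_\infty^+$.

For the third, note that $\beta$ defines a wall of the $J$-dominant region. So some $J$-dominant chamber $x\widehat P_+$ has this wall, and $\beta$ is simple in each positive system $\tau_N^{-1}x\Phi^+$. The proof of \eqref{eq:union} applies to these systems as well. For each of them, (F2) gives the required relation between the characters of the approximating Demazure modules. In each degree only finitely many finite parts occur, and the powers of $q$ are bounded below. So we may pass to the $q$-adic limit.

Every weight is reached from a $J$-dominant one by reflections as in the third relation. For $J$-dominant $\mu$ of level $k$, the projection of $\bar\mu$ to the span of $R_J$ is bounded. The vectors $k\zeta$ form a full lattice in the orthogonal complement. So the $J$-dominant weights form finitely many classes under the first two relations. Applying a high power of $t_{-\xi}$ to representatives gives $S$. \qed

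\subsection*{Proof of Theorem \ref{thm:rec}(c)}
The characters form a solution. Translate the given equations by the first two relations in \eqref{eq:sym}, and collect terms. For every $J$-dominant $\mu$ we obtain an equation
\[
e^{-\varpi}\chi_{\mu+\varpi}=\sum_\eta b_{\mu\eta}\chi_\eta ,
\]
with finitely many nonzero integers $b_{\mu\eta}$, which every solution satisfies.

For the true characters, the component of lowest degree in $\chi_\eta$ is $e^\eta$ plus terms with other weights in $\eta+\N\Phi_J^+$. These components are linearly independent, by triangularity. The lowest component of the left side is $e^\mu$. So the equation has the form
\begin{equation}\label{eq:tri}
e^{-\varpi}\chi_{\mu+\varpi}=\chi_\mu+\sum_{\deg\eta>\deg\mu}b_{\mu\eta}\chi_\eta .
\end{equation}

Let $\chi'$ be another solution, and put $G_\eta=e^{-\eta}(\chi_\eta-\chi'_\eta)$. Suppose that $d$ is the least degree in which some $G_\eta$ has a nonzero component $G_\eta^{(d)}$. The operators in \eqref{eq:sym} preserve this relative degree. So $d>0$, and $G_\mu^{(d)}\ne0$ for some $J$-dominant $\mu$.

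By \eqref{eq:tri}, $G^{(d)}_{\mu+\varpi}=G^{(d)}_\mu$ for all $J$-dominant $\mu$. Since $k\xi$ is an integer multiple of $\varpi$,
\[
G_\mu^{(d)}=G_{\mu+k\xi}^{(d)}=t_\xi G_\mu^{(d)}=q^dG_\mu^{(d)} .
\]
Hence $G_\mu^{(d)}=0$, a contradiction. \qed

\subsection*{Proof of Corollary \ref{cor}}
First, the small weights span $\mathfrak h^*$. If $J=\emptyset$, all $\omega_i$ are small. For a minuscule grading $\omega_m$, the weight $\omega_m$ is small, and so is every $\cW_J$-conjugate of a minuscule fundamental weight. Outside type $E_7$, each connected component of $J$ contains a node whose fundamental weight is minuscule. So these weights span. Choose linearly independent small weights $\lambda_1,\dots,\lambda_\ell$.

Put $A=D_{t_{-\xi}}$ and $B_i=A\circ e^{-\lambda_i}$. Since $\Gamma\subset\Inv(t_{-\xi})$, these operators map $\cP_k$ into $D_\sigma\cP_k$. We have $D_{\tau_N}A=D_{\tau_{N+1}}$. Together with Lemma \ref{lem:key}, this gives
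\[
\cD(Ag)=t_{-\xi}\cD g,\qquad \cD(B_ig)=t_{-\xi}\big(e^{-\lambda_i}\cD g\big)\qquad(g\in D_\sigma\cP_k).
\]

By \eqref{eq:sym} we may assume that $(\mu,\gamma)\le0$ on $\Gamma$. Consider the $(n+1)^{\ell+1}$ elements
\[
A^aB_1^{b_1}\cdots B_\ell^{b_\ell}\kappa_\mu,\qquad 0\le a,b_1,\dots,b_\ell\le n .
\]
Each $D_i$, and each multiplication by $e^{-\lambda_i}$, increases the largest $|\bar\zeta|$ in the support by a bounded amount. So these elements lie in a free $\Z[q^{\pm1}]$-module of rank $O(n^\ell)$. For large $n$ they are linearly dependent.

Their images under $\cD$ are, up to powers of $q$, the series
\[
e^{-\sum b_i\lambda_i}\;t_{-\xi}^{\,a+\sum b_i}\,\chi_\mu .
\]
Distinct tuples $(a,b_1,\dots,b_\ell)$ give distinct pairs of a monomial and a shift. So the dependence gives a nontrivial $q$-difference equation for $F$, with coefficients in $\Z[q^{\pm1}][P]$. Since $F$ is supported on the root lattice, we may keep only the coefficients in one coset of that lattice. Applying a shift and multiplying by a monomial gives the stated form. \qed

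\end{document}
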